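# An elementary proof of the gradient flow structure and exponential decay of sandwiched Rényi divergences under Lindblad equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Lu and Lu proved that a primitive Lindblad equation with GNS-detailed balance is the gradient flow of the sandwiched Rényi divergence of every order $\alpha\in(0,\infty)$, and that each of these divergences decays at twice the spectral gap. We give short proofs of both theorems, with the original metric and the original constants. The first reduces to a scalar identity for the logarithmic mean. The second follows from Taylor's formula for $x^\alpha$, without hypercontractivity. The argument also gives a decay bound valid at all times, and it shows that the log-Sobolev constant in the original estimate may be replaced by the spectral gap.

## I. Introduction and main result

The relaxation of an open system is often measured by a divergence between its current state and its equilibrium. Two questions then arise: whether the dynamics is a steepest descent for that divergence, and how fast the divergence tends to zero.

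We consider these questions for a quantum system of dimension $2\le n<\infty$. Fix a full-rank density matrix $\sigma$. A Lindblad equation with GNS-detailed balance with respect to $\sigma$ can be written as ([2], [3, Theorem 3.1])

$$
\dot\rho_t=\mathcal L^\dagger(\rho_t)=\sum_{j=1}^{\mathsf J}e^{-\omega_j/2}\big([V_j\rho_t,V_j^*]+[V_j,\rho_tV_j^*]\big). \tag{1}
$$

Here $\omega_j\in\mathbb R$, and there is an involution $j\mapsto j'$ of the indices such that

$$
\sigma V_j\sigma^{-1}=e^{-\omega_j}V_j,\qquad V_{j'}=V_j^*,\qquad \omega_{j'}=-\omega_j. \tag{2}
$$

Throughout, (1) is assumed to be *primitive*: the kernel of $\mathcal L$, the Hilbert–Schmidt adjoint of $\mathcal L^\dagger$, consists of the multiples of the identity matrix $\mathbb I$.

The classical model is the Fokker–Planck equation, which is a gradient flow of the relative entropy [4] and, formally, of the Rényi divergences [5]. Carlen and Maas [3] showed that (1) is a gradient flow of the quantum relative entropy. Cao, Lu and Lu [1] extended this to the following family.

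**Definition I.1** (Sandwiched Rényi divergence [6, 7]). For a density matrix $\rho$ and $\alpha\in(0,1)\cup(1,\infty)$,

$$
D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\operatorname{Tr}\Big[\big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha\Big].
$$

For $\alpha=1$ we set $D_1(\rho\|\sigma)=D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$.

The paper [1] has two main theorems, and we reprove both.

**Theorem I.2** ([1, Theorem I.2]). *For every $\alpha\in(0,\infty)$, equation (1) is the gradient flow of $D_\alpha(\cdot\|\sigma)$ on the full-rank density matrices, with respect to the metric of [1] recalled in Definition III.2.*

**Corollary I.3.** *Along any full-rank solution of (1), $D_\alpha(\rho_t\|\sigma)$ is non-increasing for every $\alpha\in(0,\infty)$.*

The second theorem involves several constants. Let $\lambda$ be the *spectral gap*, that is, the least nonzero eigenvalue of $-\mathcal L$ (see Sec. IV A). In terms of the extreme eigenvalues of $\sigma$, put

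$$
\mu=\lambda_{\min}(\sigma),\qquad \kappa=\lambda_{\max}(\sigma)/\lambda_{\min}(\sigma).
$$

**Definition I.4.** The *log-Sobolev constant* $K$ is the largest number such that, for all full-rank density matrices $\rho$,

$$
2K\,D(\rho\|\sigma)\le\mathscr I(\rho\|\sigma):=-\operatorname{Tr}\big[(\log\rho-\log\sigma)\,\mathcal L^\dagger(\rho)\big].
$$

The following fact is known [1, 8]. We include a short proof in Sec. IV C.

**Proposition I.5.** $0<K\le\lambda$.

**Theorem I.6** ([1, Theorem I.8]). *Let $\rho_t$ solve (1), starting from a density matrix $\rho_0\ne\sigma$, and put $\chi_0=(e^{D_2(\rho_0\|\sigma)}-1)^{1/2}$.*

*(a) If $0<\alpha\le2$, then $D_\alpha(\rho_t\|\sigma)\le\chi_0^2\,e^{-2\lambda t}$ for all $t\ge0$.*

*(b) If $\alpha>2$ and $0<\epsilon<\mu^2/2$, then*

$$
D_\alpha(\rho_t\|\sigma)\le e^{2\lambda T}\chi_0^2\,e^{-2\lambda t}\qquad\text{for all } t\ge\tau:=T+\max\Big(0,\frac1{2K}\log\frac{D(\rho_0\|\sigma)}{\epsilon}\Big),
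$$

*where*

$$
T=\frac{\log(\alpha-1)}{2K\eta},\qquad
\eta=\min\Big(\frac12,\ \min_j\frac{2\sqrt{e^{\omega_j}/\Lambda}}{1+e^{\omega_j}\Lambda}\Big),\qquad
\Lambda=\kappa\exp\Big(2\sqrt{2\epsilon}\,\frac{2\mu-\sqrt{2\epsilon}}{\mu(\mu-\sqrt{2\epsilon})}\Big).
$$

These are exactly the constants of [1]. The product written there as $C_{\alpha,\epsilon}D_\alpha(\rho_0\|\sigma)$ equals $\chi_0^2$ in case (a) and $e^{2\lambda T}\chi_0^2$ in case (b).

The difficulty lies in (b). In [1] it is overcome by a hypercontractive estimate, in which the order $\alpha$ varies along the flow. We use instead an inequality between two states, which involves no dynamics.

**Proposition I.7** (Static comparison). *Let $\alpha\ge2$, let $\rho$ be a density matrix, and put $\chi=(e^{D_2(\rho\|\sigma)}-1)^{1/2}$. Then*

$$
D_\alpha(\rho\|\sigma)\le\frac\alpha2\,\kappa^{1-2/\alpha}\big(1+\mu^{-1/2}\chi\big)^{\alpha-2}\chi^2 .
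$$

The quantity $\chi$ is a Hilbert norm of $\rho-\sigma$, so it decays at rate $\lambda$ by the spectral theorem. Hence, for all $\alpha\ge2$ and all $t\ge0$,

$$
D_\alpha(\rho_t\|\sigma)\le\frac\alpha2\,\kappa^{1-2/\alpha}\big(1+\mu^{-1/2}\chi_0e^{-\lambda t}\big)^{\alpha-2}\chi_0^2\,e^{-2\lambda t}. \tag{3}
$$

Part (b) follows from (3) by comparing constants.

**Remark I.8.**

1) The proof of (b) works with any number in $(0,\lambda]$ in place of $K$. The choice $\lambda$ gives the smallest prefactor and waiting time, and it requires no log-Sobolev inequality.

2) Comparing a divergence with a quadratic one is a familiar strategy. Decay of the quantum $\chi^2$-divergence goes back to Temme et al. [9]. Quadratic comparisons were used by Gao and Rouzé [10] for the relative entropy, and by Li and Lu [11] for Beckner inequalities. Tan, Tomamichel and George [12] use them to obtain asymptotic rates for quantum $f$-divergences, with unspecified prefactors. For classical chains see [13] and, for Rényi orders above 2, [14]. A second-order expansion of $D_\alpha$ at $\sigma$ appears in [15]. Proposition I.7 adds an explicit constant that is small enough to recover Theorem I.6 in full.

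**Our contribution.**

1) For Theorem I.2, the metric and the key identity (10) are those of [1]. We shorten the verification: a single computation of matrix entries gives positivity, symmetry and that identity together. It replaces two applications of the noncommutative chain rule and an integral formula for an inverse. Treating such operators as functions of two eigenvalues is a standard technique; see [3, 11, 16].

2) For Theorem I.6, the argument is different. It dispenses with the comparison theorem of [1], the quantum Stroock–Varopoulos inequality, and the mixing-time bound on the log-Sobolev constant.

Sec. II fixes notation and states the two inequalities we quote. Sec. III treats the gradient flow and Sec. IV the decay. Sec. V compares the proof with other approaches.

## II. Preliminaries

**Notations.** We write $\langle A,B\rangle=\operatorname{Tr}A^*B$. The associated norm is $\|\cdot\|_2$, and $\dagger$ denotes the associated adjoint. The operator, Hilbert–Schmidt and trace norms satisfy $\|A\|_\infty\le\|A\|_2\le\|A\|_1$. The full-rank density matrices form a manifold $\mathfrak D_+$, whose tangent space is the space $\mathfrak A_0$ of traceless Hermitian matrices.

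For $s\in\mathbb R$ let $\Gamma^s(A)=\sigma^{s/2}A\sigma^{s/2}$, and let $\Gamma=\Gamma^1$. These maps are self-adjoint, they preserve the order of Hermitian matrices, and

$$
\|\Gamma^{-s}A\|_2\le\mu^{-s}\|A\|_2\qquad(s\ge0). \tag{4}
$$

### A. Gradient flow dynamics

Let $g$ be a Riemannian metric and $E$ a smooth function on $\mathfrak D_+$. The gradient is determined by $g_\rho(\operatorname{grad}E,\nu)=\frac{d}{ds}E(\rho+s\nu)|_{s=0}$ for all $\nu\in\mathfrak A_0$. The gradient flow is $\dot\rho=-\operatorname{grad}E$.

### B. The generator in divergence form

Put $\partial_jA=[V_j,A]$. By (2), $\partial_j^\dagger=\partial_{j'}$ and $(\partial_jA)^*=-\partial_{j'}(A^*)$.

The matrix $V_j$ is an eigenvector of the positive operator $A\mapsto\sigma A\sigma^{-1}$, so $\sigma^sV_j\sigma^{-s}=e^{-s\omega_j}V_j$ for all real $s$. It follows that $\partial_j\log\sigma=\omega_jV_j$ and that

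$$
\partial_{j,s}A:=\Gamma^s\partial_j\Gamma^{-s}A=e^{-s\omega_j/2}V_jA-e^{s\omega_j/2}AV_j. \tag{5}
$$

Replacing $j$ by $j'$ in the second term of (1) gives $\mathcal L^\dagger A=-\sum_j[V_j^*,\partial_{j,1}A]$. Thus

$$
\mathcal L^\dagger=-\sum_j\partial_j^\dagger\,\Gamma\,\partial_j\,\Gamma^{-1},\qquad \mathcal L=-\Gamma^{-1}\sum_j\partial_j^\dagger\,\Gamma\,\partial_j. \tag{6}
$$

By primitivity, the common kernel of the $\partial_j$ is therefore $\mathbb C\mathbb I$.

### C. Two standard inequalities

Besides the normal form (1)–(2), we quote only the following facts. Both hold for every density matrix $\rho$, and both are also used in [1].

- *Monotonicity in the order* [6, Theorem 7]: $\alpha\mapsto D_\alpha(\rho\|\sigma)$ is non-decreasing on $(0,\infty)$.
- *Pinsker's inequality* [17, Theorem 3.1]: $\|\rho-\sigma\|_1^2\le2D(\rho\|\sigma)$.

## III. The Lindblad equation as a gradient flow

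### A. Proof of Theorem I.2

Fix $\alpha\in(0,\infty)$ and $\rho\in\mathfrak D_+$, and set

$$
p=1/\alpha,\qquad q=1-p,\qquad Y=\Gamma^{-q}\rho,\qquad Z=\operatorname{Tr}Y^\alpha.
$$

Let $\phi(x)=x^{\alpha-1}/(\alpha-1)$ if $\alpha\ne1$, and $\phi(x)=\log x$ if $\alpha=1$. The derivative of $\operatorname{Tr}f(Y)$ in a direction $B$ is $\operatorname{Tr}f'(Y)B$. Hence the derivative of $D_\alpha(\cdot\|\sigma)$ at $\rho$ in a direction $\nu\in\mathfrak A_0$ is $\langle U,\nu\rangle$, where

$$
U=\frac\alpha Z\,\Gamma^{-q}\phi(Y)\quad(\alpha\ne1),\qquad U=\log\rho-\log\sigma\quad(\alpha=1). \tag{7}
$$

For $X>0$ let $[X]_\omega(A)=\int_0^1e^{\omega(s-1/2)}X^sAX^{1-s}\,ds$. The metric of [1] is built from the operators

$$
M_j=\frac Z\alpha\,\Gamma^qN_j\Gamma^q,\qquad N_j=[Y]_{p\omega_j}\circ[Y^{\alpha-1}]_{q\omega_j}^{-1}. \tag{8}
$$

In [1], $M_j$ is denoted by $[\rho]_{\alpha,\omega_j}$.

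**Lemma III.1.** *Each $M_j$ is well defined and positive definite. Moreover,*

$$
(M_jA)^*=M_{j'}(A^*)\quad\text{for every matrix }A, \tag{9}
$$

$$
M_j\partial_jU=\Gamma\partial_j\Gamma^{-1}\rho. \tag{10}
$$

We prove the lemma in Sec. III B. It shows that

$$
\mathcal M_\rho:=\sum_j\partial_j^\dagger M_j\partial_j
$$

is positive semidefinite, with kernel $\bigcap_j\ker\partial_j=\mathbb C\mathbb I$. By (9), taking Hermitian conjugates exchanges the terms $j$ and $j'$, so $(\mathcal M_\rho A)^*=\mathcal M_\rho(A^*)$. Thus $\mathcal M_\rho$ restricts to a positive definite operator on $\mathfrak A_0$. By (8) it depends smoothly on $\rho$, so the following is a Riemannian metric.

**Definition III.2** (Metric tensor [1]). For $\nu_i=\mathcal M_\rho U_i$ with $U_1,U_2\in\mathfrak A_0$,

$$
g_\rho(\nu_1,\nu_2):=\sum_j\langle\partial_jU_1,M_j\partial_jU_2\rangle=\langle U_1,\nu_2\rangle .
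$$

*Proof of Theorem I.2.* Taking $U_1$ to be the traceless part of $U$ gives $g_\rho(\mathcal M_\rho U,\nu)=\langle U,\nu\rangle$ for all $\nu\in\mathfrak A_0$. So the gradient of $D_\alpha(\cdot\|\sigma)$ at $\rho$ is $\mathcal M_\rho U$. By (10) and (6), $\mathcal M_\rho U=-\mathcal L^\dagger\rho$. ∎

*Proof of Corollary I.3.* The time derivative equals $\langle U,\mathcal L^\dagger\rho\rangle=-\langle U,\mathcal M_\rho U\rangle\le0$. ∎

### B. Proof of Lemma III.1

Take matrix entries in an orthonormal eigenbasis of $Y$, with eigenvalues $y_k>0$. For given $j,k,l$ put

$$
a=e^{p\omega_j/2}y_k,\qquad b=e^{-p\omega_j/2}y_l .
$$

Let $\ell(x,y)=\int_0^1x^sy^{1-s}ds$ be the logarithmic mean. It is positive and symmetric, and $\ell(x,y)\log(y/x)=y-x$.

Since $q=p(\alpha-1)$, the operators $[Y]_{p\omega_j}$ and $[Y^{\alpha-1}]_{q\omega_j}$ multiply the $(k,l)$ entry by $\ell(a,b)$ and $\ell(a^{\alpha-1},b^{\alpha-1})$, respectively. So $N_j$ multiplies that entry by

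$$
m=\frac{\ell(a,b)}{\ell(a^{\alpha-1},b^{\alpha-1})}>0 .
$$

This proves positive definiteness. The substitution $(j,k,l)\to(j',l,k)$ exchanges $a$ and $b$ and leaves $m$ unchanged, which proves (9).

Multiplying the numerator and denominator of $m$ by $\log(b/a)$ turns them into $b-a$ and $\phi(b)-\phi(a)$. Hence

$$
m\,\big(\phi(b)-\phi(a)\big)=b-a. \tag{11}
$$

The $(k,l)$ entry of $\frac Z\alpha\Gamma^q\partial_jU$ is $(\phi(b)-\phi(a))(V_j)_{kl}$. Indeed, for $\alpha\neq1$ this matrix is $\partial_{j,q}\phi(Y)$ by (7), and (5) applies. For $\alpha=1$ it is $[V_j,\log Y]-\omega_jV_j$.

By (11), $N_j$ sends this matrix to the one with entries $(b-a)(V_j)_{kl}$, which is $\partial_{j,p}Y$. Therefore

$$
M_j\partial_jU=\Gamma^q\partial_{j,p}Y=\Gamma^{q+p}\partial_j\Gamma^{-p-q}\rho=\Gamma\partial_j\Gamma^{-1}\rho. \qquad∎
$$

## IV. Exponential decay of the divergences

### A. Spectral gap

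By (6),

$$
\mathcal S:=\sum_j\partial_{j,1/2}^\dagger\,\partial_{j,1/2}=-\Gamma^{-1/2}\mathcal L^\dagger\Gamma^{1/2}=-\Gamma^{1/2}\mathcal L\,\Gamma^{-1/2}.
$$

So $\mathcal S$ is positive semidefinite and similar to both $-\mathcal L$ and $-\mathcal L^\dagger$. Its kernel is $\mathbb C\sigma^{1/2}$, and its least nonzero eigenvalue is $\lambda>0$.

For a density matrix $\rho$ put

$$
H=\Gamma^{-1/2}(\rho-\sigma),\qquad \chi(\rho)=\|H\|_2 .
$$

We have $\langle\sigma^{1/2},H\rangle=\operatorname{Tr}(\rho-\sigma)=0$, and consequently

$$
e^{D_2(\rho\|\sigma)}=\|\sigma^{1/2}+H\|_2^2=1+\chi(\rho)^2,\qquad \langle H,\mathcal SH\rangle\ge\lambda\,\chi(\rho)^2. \tag{12}
$$

In particular, $\chi(\rho)$ is the quantity $\chi$ of Proposition I.7. Along (1) we have $\dot H_t=-\mathcal SH_t$, so

$$
\chi(\rho_t)\le\chi_0\,e^{-\lambda t}. \tag{13}
$$

### B. Proof of Theorem I.6 for $\alpha\le2$

Monotonicity in the order and (12) give

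$$
D_\alpha(\rho\|\sigma)\le\log\big(1+\chi(\rho)^2\big)\le\chi(\rho)^2\qquad(0<\alpha\le2). \tag{14}
$$

Together with (13), this proves (a). ∎

### C. Proof of Proposition I.5

*Lower bound.* We use a crude form of the argument of Gao and Rouzé [10]. Take $\alpha=1$ in Sec. III. The eigenvalues $\ell(a,b)$ of $M_j$ are at most $c:=\max_je^{|\omega_j|/2}$, because those of $Y=\rho$ are at most 1. By (10) and $\partial_j\mathbb I=0$,

$$
\xi_j:=M_j\partial_jU=\Gamma^{1/2}\partial_{j,1/2}H .
$$

Using (4), (12) and (14), we obtain

$$
\mathscr I(\rho\|\sigma)=\langle U,\mathcal M_\rho U\rangle=\sum_j\langle\xi_j,M_j^{-1}\xi_j\rangle\ge\frac\mu c\langle H,\mathcal SH\rangle\ge\frac{\mu\lambda}c\,D(\rho\|\sigma).
$$

Hence $K>0$.

*Upper bound.* Since $\mathcal L^\dagger$ commutes with Hermitian conjugation, it has a Hermitian eigenvector $B$ with eigenvalue $-\lambda$. This matrix is traceless, as it lies in the range of $\mathcal L^\dagger$. After rescaling $B$, the curve $\rho_t=\sigma+e^{-\lambda t}B$ solves (1) in $\mathfrak D_+$. The inequalities of Pinsker and Grönwall give

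$$
\tfrac12e^{-2\lambda t}\|B\|_1^2\le D(\rho_t\|\sigma)\le e^{-2Kt}D(\rho_0\|\sigma).
$$

Letting $t\to\infty$ yields $K\le\lambda$. ∎

### D. Proof of Theorem I.6 for $\alpha>2$ via the static comparison

Proposition I.7, proved below, and (13) give (3). With $r=\mu^{-1/2}\chi_0e^{-\lambda t}$, it remains to show that

$$
\frac\alpha2\,\kappa^{1-2/\alpha}(1+r)^{\alpha-2}\le e^{2\lambda T}\qquad\text{for }t\ge\tau .
$$

Put $\delta=\sqrt{2\epsilon}/\mu\in(0,1)$. Then

$$
\Lambda=\kappa\exp\Big(2\delta\,\frac{2-\delta}{1-\delta}\Big)\ge\kappa e^{2\delta}\ge1 .
$$

By definition $\eta\le1/2$. Also $\eta\le1/\Lambda$, because $1+e^{\omega_j}\Lambda\ge2\sqrt{e^{\omega_j}\Lambda}$. Since $K\le\lambda$ and $\alpha-1\ge\alpha/2>1$, we have $e^{2\lambda T}\ge(\alpha/2)^{1/\eta}$, and so

$$
e^{\lambda T}\ge\alpha/2,\qquad e^{2\lambda T}\ge(\alpha/2)^\Lambda. \tag{15}
$$

Let $t\ge\tau$. Then $D(\rho_0\|\sigma)e^{-2\lambda(t-T)}\le\epsilon$, again because $K\le\lambda$. By (4) and Pinsker's inequality,

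$$
\chi_0^2\le\mu^{-1}\|\rho_0-\sigma\|_1^2\le2\mu^{-1}D(\rho_0\|\sigma).
$$

Therefore $r\le\delta e^{-\lambda T}\le2\delta/\alpha$, and $(1+r)^{\alpha-2}\le e^{2\delta(1-2/\alpha)}$. Finally, the inequalities $1-2/\alpha\le\log(\alpha/2)$ and $1+\log\Lambda\le\Lambda$, together with (15), give

$$
\frac\alpha2\,\kappa^{1-2/\alpha}(1+r)^{\alpha-2}\le\frac\alpha2\,\Lambda^{1-2/\alpha}\le\Big(\frac\alpha2\Big)^{1+\log\Lambda}\le\Big(\frac\alpha2\Big)^{\Lambda}\le e^{2\lambda T}. \tag{16}
$$

This proves (b). ∎

### E. Proof of the static comparison

Let $\alpha\ge2$, and put

$$
X=\sigma^{1/\alpha},\qquad Y=\Gamma^{1/\alpha-1}\rho,\qquad r=\mu^{-1/2}\chi .
$$

By (4), $\|\Gamma^{-1/2}H\|_\infty\le r$, so $\Gamma^{-1}\rho=\mathbb I+\Gamma^{-1/2}H\le(1+r)\mathbb I$. Applying $\Gamma^{1/\alpha}$ gives $Y\le(1+r)X$. Thus the spectra of $X$ and $Y$ lie in $[0,R]$, where $R=(1+r)\lambda_{\max}(\sigma)^{1/\alpha}$.

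For $x,y\in[0,R]$, Taylor's formula gives

$$
y^\alpha\le x^\alpha+\alpha x^{\alpha-1}(y-x)+\frac{\alpha(\alpha-1)}2R^{\alpha-2}(y-x)^2 .
$$

We pass to traces as in the usual proof of Klein's inequality (see [18]). Let $(u_k)$ and $(v_l)$ be orthonormal eigenbases of $X$ and $Y$, with eigenvalues $x_k$ and $y_l$. For any functions $f$ and $h$,

$$
\sum_{k,l}|\langle u_k,v_l\rangle|^2f(x_k)h(y_l)=\operatorname{Tr}f(X)h(Y).
$$

Summing the scalar inequality at $(x_k,y_l)$ with these weights yields

$$
\operatorname{Tr}Y^\alpha\le\operatorname{Tr}X^\alpha+\alpha\operatorname{Tr}X^{\alpha-1}(Y-X)+\frac{\alpha(\alpha-1)}2R^{\alpha-2}\|Y-X\|_2^2 .
$$

The first term on the right is $\operatorname{Tr}\sigma=1$. The second is $\alpha\operatorname{Tr}(\rho-\sigma)=0$. In the third, $Y-X=\Gamma^{-(1/2-1/\alpha)}H$, so $\|Y-X\|_2^2\le\mu^{-(1-2/\alpha)}\chi^2$ by (4). Hence

$$
D_\alpha(\rho\|\sigma)=\frac{\log\operatorname{Tr}Y^\alpha}{\alpha-1}\le\frac{\operatorname{Tr}Y^\alpha-1}{\alpha-1}\le\frac\alpha2\,\kappa^{1-2/\alpha}(1+r)^{\alpha-2}\chi^2 .
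$$

This proves Proposition I.7. ∎

## V. Conclusion and discussions

Both main theorems of [1] come from scalar facts read in an eigenbasis: the identity (11) and Taylor's formula. We close with four comments.

1. *(Proofs through hypercontractivity.)* The rate $2\lambda$ can also be obtained from the hypercontractive estimates of Beigi, Datta and Rouzé [19] or of Gao and Wang [20]. The former rests on the quantum Stroock–Varopoulos inequality and involves a different log-Sobolev constant. The latter rests on a noncommutative $L_p$ convexity inequality. Using its hypercontractivity time as the delay $T$ gives the factor $(\alpha-1)\mu^{-(1-2/\alpha)}$, which grows with $n$ even when $\sigma=\mathbb I/n$. In that case, with $\epsilon=\mu^2/8$, the factor $\frac\alpha2\Lambda^{1-2/\alpha}$ in (16) is at most $e^3\alpha/2$.

2. *(Sharpness.)* If $\sigma=\mathbb I/n$, a scalar expansion gives $D_\alpha(\rho\|\sigma)=(\alpha/2+o(1))\chi(\rho)^2$ as $\rho\to\sigma$. Along the solution $\sigma+e^{-\lambda t}B$ of Sec. IV C, the ratio of the two sides of (3) therefore tends to 1. For general $\sigma$ we do not claim that the power of $\kappa$ is optimal.

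3. *(Hamiltonian terms.)* The dynamics enters (3) only through (13). Suppose that $-i[G,\rho_t]$ is added to (1), where $G$ is Hermitian and commutes with $\sigma$. This adds the skew-adjoint term $-i[G,H_t]$ to $\dot H_t$. So (13) and (3) still hold, with $\lambda$ the gap of the dissipative part.

4. *(Other results of [1].)* We have not reproved the hypercontractive comparison theorem of [1], its logarithmic lower bound on $K$, or its necessary condition for a gradient flow structure. None of them is part of the two theorems above or is needed in their proofs.
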